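\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}_0}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Ballistic RWRE without renormalization]{Ballisticity of RWRE at low disorder without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environment, condition (T), Kalikow's walk, gradient estimates.}
\subjclass[2020]{60K37, 82C41.}

\begin{abstract}
Ram\'\i rez and Saglietti proved that an i.i.d.\ $\epsilon$-perturbation of the simple random walk on $\Z^3$ satisfies Sznitman's condition (T') when its mean drift is at least $\sigma\epsilon^{1.5-\eta}$, where $\sigma$ is the standard deviation of the environment and $\epsilon$ is small. We give a short direct proof, which uses no coarse-graining, no concentration inequality and no finite-volume ballisticity criterion. It rests on one deterministic fact: in every such environment, the Green's function with a small constant killing rate takes almost the same value at all neighbors of its pole. A refinement shows that a drift larger than $C\epsilon\sigma^2$ suffices for $d\ge3$, and one larger than $C\epsilon\sigma^2\log(1/\epsilon)$ for $d=2$.
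\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
Perturb the jump probabilities of the simple random walk on $\Z^d$, independently at each site, by amounts of order at most $\epsilon$. How large must the mean drift $\lambda$ be to make the walk ballistic? Positivity is not enough \cite{BSZ03}. If $\lambda$ exceeds a suitable multiple of the variance $\sigma^2$ of the environment, then Kalikow's condition \cite{K81} holds and the walk is ballistic \cite{SZ99,RS19}. Below that order, Kalikow's condition can fail \cite{Sz03,RS19}.

Sznitman \cite{Sz03} went past this threshold by verifying his condition (T') for $\lambda\ge\epsilon^{2.5-\eta}$ in $d=3$ and for $\lambda\ge\epsilon^{3-\eta}$ in $d\ge4$. Ram\'\i rez and Saglietti \cite{RS19} weakened the three-dimensional hypothesis to $\lambda\ge\sigma\epsilon^{1.5-\eta}$, and Fukushima and Ram\'\i rez \cite{FR20} found a counterpart for $d\ge4$. These proofs share one scheme. Green's function estimates in a slab of width of order $\epsilon^{-1}$ control the mean displacement across the slab, and a concentration inequality controls its fluctuations. Coarse-graining turns this into an exit estimate for a larger box. A finite-volume criterion \cite{Sz02,BDR14}, itself proved by multiscale analysis, then gives (T'). In \cite{RS19} small values of $\sigma$ need a separate argument.

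This article proves the theorem of \cite{RS19} without any of these steps. We return to Kalikow's walk, but kill it at a constant rate instead of at the boundary of a domain, as Sabot \cite{Sa04} did to expand the velocity. The counterexamples to Kalikow's condition in \cite{Sz03,RS19} come from a correction to the drift of order $\sigma^2$ at a site next to the boundary. We show that when there is no boundary the correction is much smaller, at every site.

\subsection{The model}
Let $d\ge2$ and $V:=\{\pm e_1,\dots,\pm e_d\}$. An \emph{environment} $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega(x)=(\omega(x,e))_{e\in V}$. Under the \emph{quenched law} $P_{x,\omega}$, the Markov chain $X=(X_n)_{n\ge0}$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The environment has law $\PP$, with expectation $\E$. The \emph{annealed law} is $P_x:=\int P_{x,\omega}\,d\PP(\omega)$, with expectation $E_x$.

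\begin{assump}\label{assump}
The vectors $(\omega(x))_{x\in\Z^d}$ are i.i.d.\ under $\PP$, and
\[
\epsilon:=4d\,\max_{e\in V}\Big\|\omega(0,e)-\frac1{2d}\Big\|_{L^\infty(\PP)}\in(0,1).
\]
\end{assump}

Thus $\PP$ is carried by the set
\[
\Omega_\epsilon:=\Big\{\omega:\Big|\omega(x,e)-\frac1{2d}\Big|\le\frac{\epsilon}{4d}\text{ for all }x\in\Z^d,\ e\in V\Big\},
\]
on which all jump probabilities are at least $\frac1{4d}$. The walk is \emph{ballistic in direction $e_1$} if $\liminf_n X_n\cdot e_1/n>0$ holds $P_0$-almost surely.

\subsection{Main results}
Define
\[
\vec d(x):=\sum_{e\in V}\omega(x,e)e,\qquad
\lambda:=\E\big(\vec d(0)\cdot e_1\big),\qquad
\sigma^2:=\sum_{e\in V}\operatorname{Var}\big(\omega(0,e)\big),
\]
and note that $\sigma\le\epsilon$. Conditions (T) and (T') are recalled in Section~\ref{sec:bal}. Our main purpose is to give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 2]{RS19}}]\label{thm:main}
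Let $d=3$. For every $\eta\in(0,1)$ there is $\epsilon_0(\eta)\in(0,1)$ with the following property. Under Assumptions~\ref{assump}, if $\epsilon\le\epsilon_0(\eta)$, $\lambda>0$ and
\[
\lambda\ge\sigma\epsilon^{1.5-\eta},
\]
then (T), and hence (T'), holds in direction $e_1$. Consequently the walk is ballistic in that direction.
\end{theorem}

The requirement $\lambda>0$ is implicit in \cite{RS19}. It is automatic when $\sigma>0$, and when $\sigma=\lambda=0$ the process $X_n\cdot e_1$ is a centered random walk. Conditions (T) and (T') are known to be equivalent \cite{GR20}, but we obtain (T) directly.

With one more estimate the method gives a sharper criterion in all dimensions $d\ge2$. It is not needed for Theorem~\ref{thm:main}. Put $\Lambda:=\log(1/\epsilon)$ if $d=2$ and $\Lambda:=1$ if $d\ge3$.

\begin{theorem}\label{thm:sharp}
For every $d\ge2$ there are $c_0,\epsilon_1>0$ such that, under Assumptions~\ref{assump}, condition (T) holds in direction $e_1$ whenever $\epsilon\le\epsilon_1$ and
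\[
\lambda>c_0\,\epsilon\Lambda\,\sigma^2 .
\]
\end{theorem}

In particular $\lambda\ge\epsilon^{3-\eta}$ implies ballisticity for small $\epsilon$ in every dimension $d\ge2$. For $d=2,3$ this is stated as an open question in \cite[Section 1]{LRSS}.

The closest earlier argument is Sabot's \cite{Sa04}. From it we take Kalikow's walk with constant killing and the one-site expansion which expresses its drift through differences of Green's functions \cite[Proposition 1, Lemmas 1 and 2]{Sa04}. Sabot treats mean drifts of at least the order of the perturbation, for which ballisticity already follows from Kalikow's condition, and he estimates an average of these differences in that regime \cite[Lemma 3]{Sa04}. What we add is a bound on the differences that is valid in every single environment, whatever its drift (Proposition~\ref{prop:green}), and the use of this walk to prove (T). Deducing exponential estimates from a lower bound on Kalikow's drift is a classical step, see \cite{SZ99}.

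Apart from textbook facts, the only result we quote is that (T) implies ballisticity, and it serves only for the last sentence of Theorem~\ref{thm:main}. Section~\ref{sec:prelim} collects definitions and elementary identities. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $|\cdot|$ for the Euclidean norm and $\one$ for the indicator of the origin. The constants $C,c_0,c_1,\dots$ are positive and depend only on $d$, and $C$ may change from line to line. For $f:\Z^d\to\R$ set
\[
\nabla_ef(x):=f(x+e)-f(x),\qquad \Pi_\omega f(x):=\sum_{e\in V}\omega(x,e)f(x+e).
\]
The simple random walk has environment $\omega_0\equiv\frac1{2d}$ and transition operator $\Pi:=\Pi_{\omega_0}$. The Laplacian is $\Delta:=\sum_{e\in V}\nabla_e=2d(\Pi-I)$.

\subsection{Green's functions}
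For $s\in(0,1)$, the kernel of $(I-s\Pi_\omega)^{-1}$ is
\[
g_s(x,y,\omega):=\sum_{n\ge0}s^nP_{x,\omega}(X_n=y).
\]
The quantity we have to estimate is the deterministic number
\[
D_s:=\sup\big\{|g_s(y+e,y,\omega)-g_s(y+e',y,\omega)|:\ \omega\in\Omega_\epsilon,\ y\in\Z^d,\ e,e'\in V\big\}.
\]
As $\Omega_\epsilon$ is translation invariant, it is enough to consider $y=0$. Given $\omega$ and $s$, put
\begin{equation}\label{eq:defu}
u(x):=g_s(0,0,\omega)-g_s(x,0,\omega),\qquad \rho:=(1-s)g_s(0,0,\omega)>0.
\end{equation}
The function $u$ is bounded and $u(0)=0$. The Markov property at the hitting time of $0$ shows that $u\ge0$. The equation $(I-s\Pi_\omega)g_s(\cdot,0,\omega)=\one$ becomes
\begin{equation}\label{eq:u}
s\Pi_\omega u=u+\one-\rho .
\end{equation}

\subsection{Ballisticity conditions}\label{sec:bal}
Let $\gamma\in(0,1]$. Following \cite{Sz01,Sz02}, condition (T)$_\gamma$ holds in direction $e_1$ if, for all unit vectors $\ell$ in a neighborhood of $e_1$ and all $b>0$,
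\[
\limsup_{L\to\infty}L^{-\gamma}\log P_0\big(X\cdot\ell\text{ enters }(-\infty,-bL]\text{ before }[L,\infty)\big)<0.
\]
Condition (T) is (T)$_1$. It implies condition (T'), which asks for (T)$_\gamma$ for all $\gamma\in(0,1)$. Sznitman \cite{Sz01} proved that, for a uniformly elliptic i.i.d.\ environment in dimension $d\ge2$, condition (T) in direction $e_1$ implies that $X_n/n$ converges $P_0$-almost surely to a deterministic vector $\vec v$ with $\vec v\cdot e_1>0$.

\medskip
\noindent\textbf{Kalikow's walk with constant killing.} For $s\in(0,1)$ define a deterministic environment and its drift by
\[
\widehat\omega_s(y,e):=\frac{\E\big(g_s(0,y,\omega)\,\omega(y,e)\big)}{\E\big(g_s(0,y,\omega)\big)},\qquad
\widehat d_s(y):=\sum_{e\in V}\widehat\omega_s(y,e)e .
\]
Kalikow's formula \cite{K81,Sa04} states that
\begin{equation}\label{eq:kalikow}
\E\big(g_s(0,y,\omega)\big)=g_s(0,y,\widehat\omega_s)\qquad\text{for all }y\in\Z^d.
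\end{equation}
To prove it, take expectations in
\[
g_s(0,y,\omega)=\one(y)+s\sum_{e\in V}g_s(0,y-e,\omega)\,\omega(y-e,e).
\]
This shows that the row vector $m:=\E(g_s(0,\cdot,\omega))$ satisfies $m=\one+s\,m\Pi_{\widehat\omega_s}$. Iterating $n$ times gives the first $n$ terms of the series for $g_s(0,\cdot,\widehat\omega_s)$, plus a nonnegative remainder of total mass $s^n/(1-s)\to0$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first prove a gradient estimate for the Laplacian, then use it to bound $D_s$, and finally deduce (T).

\subsection{A gradient estimate for positive functions}
The next lemma belongs to the family of Cheng--Yau and Li--Yau estimates \cite{CY75,LY86}, whose versions on graphs are developed in \cite{BHLLMY}. We prove the form we need from the classical integration by parts formula for a Poisson variable $N$ of mean $t$,
\begin{equation}\label{eq:poisson}
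E\big(N\varphi(N)\big)=t\,E\big(\varphi(N+1)\big).
\end{equation}

\begin{lemma}\label{lem:grad}
Let $w:\Z^d\to(0,\infty)$ be bounded, and suppose that $|\Delta w+\beta|\le\alpha w$ on $\Z^d$ for some constants $\alpha\in(0,1]$ and $\beta\ge0$. Then
\[
|\nabla_ew|\le c_1\sqrt\alpha\,w\qquad\text{on $\Z^d$, for all }e\in V.
\]
\end{lemma}

\begin{proof}
It suffices to work at the origin. Fix $0<t\le1/\alpha$, let $(N_e)_{e\in V}$ be independent Poisson variables of mean $t$, and put $Y:=\sum_eN_ee$. The heat semigroup $S_t:=\exp(t\Delta)$ acts on bounded functions by $S_tf(x)=E(f(x+Y))$, so \eqref{eq:poisson} gives
\begin{equation}\label{eq:ibp}
\nabla_eS_tf(0)=E\big(f(Y)(N_e/t-1)\big).
\end{equation}
Since $\Delta w\le\alpha w$, we have $\partial_tS_tw=\Delta S_tw=S_t\Delta w\le\alpha S_tw$. In particular $S_tw(0)\le3w(0)$. Let $Q$ be the probability measure with density $w(Y)/S_tw(0)$. Summing \eqref{eq:ibp} over $e$, with $f=w$, yields
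\begin{equation}\label{eq:mean}
\sum_{e\in V}E_Q(N_e/t-1)=\frac{\Delta S_tw(0)}{S_tw(0)}\le\alpha .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
E_Q|N_e/t-1|\le Ct^{-1/2}\qquad\text{for all }e\in V.
\end{equation}
For $t\le1$ this is clear, because \eqref{eq:mean} gives $E_Q(N_e/t)\le2d+1$. For $t\ge1$ put $\xi_e:=(N_e+1)/t$. Adding one to both $N_e$ and $N_{-e}$ leaves $Y$ unchanged. Hence, by \eqref{eq:poisson} applied to these two variables,
\[
E_Q\Big(\frac1{\xi_e\xi_{-e}}\Big)=Q(N_e\ge1,\,N_{-e}\ge1)\le1 .
\]
Jensen's inequality now gives $\sum_eE_Q(\log\xi_e)\ge0$. Combining this with the inequality $\log\xi\le2(\sqrt\xi-1)$ and with \eqref{eq:mean}, we get
\[
\sum_{e\in V}E_Q\big((\sqrt{\xi_e}-1)^2\big)\le\sum_{e\in V}E_Q(\xi_e-1-\log\xi_e)\le\alpha+\frac{2d}t\le\frac{2d+1}t .
\]
As $N_e/t-1=2(\sqrt{\xi_e}-1)+(\sqrt{\xi_e}-1)^2-1/t$, the claim follows by the Cauchy--Schwarz inequality.

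By \eqref{eq:ibp} and \eqref{eq:claim}, every $f$ with $|f|\le w$ satisfies
\[
|\nabla_eS_tf(0)|\le S_tw(0)\,E_Q|N_e/t-1|\le Ct^{-1/2}w(0),\qquad 0<t\le1/\alpha .
\]
Apply this to $f=w$ and to $f=(\Delta w+\beta)/\alpha$ in the identity
\[
w=S_{1/\alpha}w-\int_0^{1/\alpha}S_t(\Delta w+\beta)\,dt+\frac\beta\alpha .
\]
The last term has no gradient, so
\[
|\nabla_ew(0)|\le C\Big(\sqrt\alpha+\alpha\int_0^{1/\alpha}t^{-1/2}\,dt\Big)w(0)=3C\sqrt\alpha\,w(0).\qedhere
\]
\end{proof}

\subsection{The Green's function next to its pole}
An environment in $\Omega_\epsilon$ may contain arbitrarily deep traps, so $g_s(0,0,\omega)$ has no uniform bound as $s\uparrow1$. This does no harm, because Lemma~\ref{lem:grad} uses the sign of the function $u$ and not its size.

\begin{proposition}\label{prop:green}
If $d\ge3$, $\epsilon\le\frac1{8d}$ and $1-\epsilon\le s<1$, then $D_s\le c_2\sqrt\epsilon$.
\end{proposition}

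\begin{proof}
Fix $\omega\in\Omega_\epsilon$ and take $u,\rho$ from \eqref{eq:defu}. Let $G(x):=\sum_{n\ge0}P_{x,\omega_0}(X_n=0)$ be the Green's function of the simple random walk. Since $d\ge3$ it is bounded. It is also positive, and $\Pi G=G-\one$. Set
\[
w:=u+G .
\]
The two point sources cancel: by \eqref{eq:u},
\[
\Pi w-w+\rho=\Pi u-s\Pi_\omega u .
\]
We have $|\omega(x,e)-\frac1{2d}|\le\epsilon\,\omega(x,e)$ and $u\ge0$, so $|\Pi u-\Pi_\omega u|\le\epsilon\,\Pi_\omega u$. Moreover \eqref{eq:u} gives $s\Pi_\omega u\le u+\one\le w$. Therefore
\[
|\Pi w-w+\rho|\le(\epsilon+1-s)\,\Pi_\omega u\le4\epsilon w .
\]
Lemma~\ref{lem:grad}, with $\alpha=8d\epsilon$ and $\beta=2d\rho$, shows that $|\nabla_ew(0)|\le C\sqrt\epsilon\,w(0)$ for all $e\in V$. Now $w(0)=G(0)$ depends only on $d$, and $G$ is constant on $V$ by symmetry. Hence
\[
|g_s(e,0,\omega)-g_s(e',0,\omega)|=|w(e)-w(e')|\le c_2\sqrt\epsilon.\qedhere
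\]
\end{proof}

\subsection{Conclusion of the proof}
Independence is used only in the following step.

\begin{proposition}\label{prop:T}
Let $d\ge2$ and $\lambda>0$, and let Assumptions~\ref{assump} hold. Suppose that, for all $s$ sufficiently close to $1$,
\begin{equation}\label{eq:crit}
\epsilon D_s\le\tfrac12\qquad\text{and}\qquad 8dD_s\sigma^2\le\lambda .
\end{equation}
Then (T) holds in direction $e_1$.
\end{proposition}

\begin{proof}
Fix such an $s$ and a site $y$. Put
\[
\widetilde\delta(e):=\omega(y,e)-\E(\omega(y,e)),\qquad Z:=\sum_{e\in V}|\widetilde\delta(e)|,
\]
so that $Z\le\epsilon$, $\E(Z^2)\le2d\sigma^2$ and $|\vec d(y)\cdot e_1-\lambda|\le Z$. Let $\bar\omega$ be the environment obtained from $\omega$ by replacing $\omega(y)$ with its mean. Write $g:=g_s(0,y,\omega)$ and $\bar g:=g_s(0,y,\bar\omega)$. The resolvent identity reads
\[
g-\bar g=s\,\bar g\sum_{e\in V}\widetilde\delta(e)\,g_s(y+e,y,\omega).
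\]
Since $\sum_e\widetilde\delta(e)=0$, it follows that $|g-\bar g|\le D_sZ\bar g$. In particular $\bar g\le2g$, by \eqref{eq:crit}. As $\bar g$ is independent of $\omega(y)$,
\begin{align*}
\big|\E\big(g\,(\vec d(y)\cdot e_1-\lambda)\big)\big|
&=\big|\E\big((g-\bar g)(\vec d(y)\cdot e_1-\lambda)\big)\big|\\
&\le D_s\,\E(Z^2)\,\E(\bar g)\le4dD_s\sigma^2\,\E(g).
\end{align*}
Dividing by $\E(g)$ and using \eqref{eq:crit}, we find that $\widehat d_s(y)\cdot e_1\ge\lambda/2$ for every $y\in\Z^d$.

Let $\theta:=\lambda/8$ and let $\ell$ be a unit vector with $|\ell-e_1|\le\lambda/4$. Since $|\widehat d_s|\le1$, we have $\widehat d_s\cdot\ell\ge2\theta$ everywhere. Put $f(x):=\exp(-\theta\,x\cdot\ell)$. The inequality $\exp(-z)\le1-z+z^2$, valid for $|z|\le1$, gives $\Pi_{\widehat\omega_s}f\le(1-\theta^2)f$. By \eqref{eq:kalikow},
\[
\sum_{n\ge0}s^nE_0\big(f(X_n)\big)=\sum_{y\in\Z^d}g_s(0,y,\widehat\omega_s)f(y)=\sum_{n\ge0}s^n\,\Pi_{\widehat\omega_s}^nf(0)\le\theta^{-2}.
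\]
Letting $s\uparrow1$ gives $\sum_nE_0(f(X_n))\le\theta^{-2}$. Thus $X_n\cdot\ell\to+\infty$ almost surely and, by Markov's inequality,
\[
P_0\big(X_n\cdot\ell\le-L\text{ for some }n\big)\le\theta^{-2}\exp(-\theta L)\qquad\text{for all }L>0.
\]
This holds for all $\ell$ in a neighborhood of $e_1$, which proves (T).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\epsilon_0\le\frac1{24}$ with $24c_2\epsilon_0^\eta\le1$. If $\epsilon\le\epsilon_0$ and $1-\epsilon\le s<1$, then Proposition~\ref{prop:green} gives $\epsilon D_s\le c_2\epsilon^{1.5}\le\frac12$. Since $\sigma\le\epsilon$, it also gives
\[
24D_s\sigma^2\le24c_2\,\sigma\epsilon^{1.5}\le\sigma\epsilon^{1.5-\eta}\le\lambda .
\]
So (T) holds by Proposition~\ref{prop:T}. Condition (T') and ballisticity follow, as recalled in Section~\ref{sec:bal}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

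Put $r:=1-\epsilon^2$. By Proposition~\ref{prop:T} it is enough to show that, for $\epsilon$ small in terms of $d$,
\begin{equation}\label{eq:sharp}
D_s\le C\epsilon\Lambda\qquad\text{for all }s\in[r,1).
\end{equation}
Fix $\omega\in\Omega_\epsilon$. We follow the proof of Proposition~\ref{prop:green}, but cancel the point source of $u$ with $\phi:=g_r(\cdot,0,\omega)$ instead of $G$. We first compare $\phi$ with $\psi:=g_r(\cdot,0,\omega_0)$ by a standard energy estimate. Both functions are bounded by $r^{|x|}/(1-r)$, so they lie in $\ell^2(\Z^d)$. The classical bound $P_{0,\omega_0}(X_n=0)\le Cn^{-d/2}$ shows that $\Gamma:=\psi(0)\le C\Lambda$.

On $\ell^2(\Z^d)$ consider the inner product
\[
\cE(f,f'):=\langle f,(I-r\Pi)f'\rangle=\epsilon^2\langle f,f'\rangle+\frac r{4d}\sum_{e\in V}\langle\nabla_ef,\nabla_ef'\rangle,
\]
with norm $\|\cdot\|_\cE$. We have $\cE(f,\psi(\cdot-x))=f(x)$ for all $f$ and $x$. Hence $\|\psi\|_\cE^2=\Gamma$ and $\phi(0)\le\sqrt\Gamma\,\|\phi\|_\cE$. The function $\phi$ solves
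\[
(I-r\Pi)\phi=\one+h,\qquad h:=r\sum_{e\in V}\Big(\omega(\cdot,e)-\frac1{2d}\Big)\nabla_e\phi .
\]
By the Cauchy--Schwarz inequality, $\|h\|_2^2\le\frac12\epsilon^2\|\phi\|_\cE^2$. Since $\epsilon\|\phi\|_2\le\|\phi\|_\cE$, we get
\[
\|\phi\|_\cE^2=\phi(0)+\langle\phi,h\rangle\le\sqrt\Gamma\,\|\phi\|_\cE+\tfrac1{\sqrt2}\|\phi\|_\cE^2 ,
\]
and so $\|\phi\|_\cE\le4\sqrt\Gamma$ and $\phi(0)\le4\Gamma$. Next, $\phi(x)=\psi(-x)+\langle\psi(\cdot-x),h\rangle$, and $\psi$ is constant on $V$. Therefore, for $e,e'\in V$,
\begin{equation}\label{eq:phi}
|\phi(e)-\phi(e')|\le\|\nabla_{-e}\psi-\nabla_{-e'}\psi\|_2\,\|h\|_2\le C\epsilon\,\|\psi\|_\cE\|\phi\|_\cE\le C\epsilon\Gamma .
\end{equation}

Now let $s\in[r,1)$, take $u,\rho$ from \eqref{eq:defu}, and set $w:=u+\phi$. This function is bounded and positive. Adding $r\Pi_\omega\phi=\phi-\one$ to \eqref{eq:u} gives
\[
0\le\Pi_\omega w-w+\rho=(1-s)\Pi_\omega u+(1-r)\Pi_\omega\phi\le\epsilon^2\,\Pi_\omega w .
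\]
In particular $\Pi_\omega w\le2w$. As all jump probabilities are at least $\frac1{4d}$, this implies
\[
M:=\sup_{x\in\Z^d,\,e\in V}\frac{|\nabla_ew(x)|}{w(x)}\le8d .
\]
Moreover $|\Pi_\omega w-\Pi w|=|\sum_e(\omega(\cdot,e)-\frac1{2d})\nabla_ew|\le\frac12\epsilon Mw$, so
\[
|\Delta w+2d\rho|\le d\epsilon(4\epsilon+M)\,w .
\]
For small $\epsilon$ the coefficient on the right is at most $1$. Lemma~\ref{lem:grad} then gives $M^2\le c_1^2d\epsilon(4\epsilon+M)$, whence $M\le C\epsilon$. Since $w(0)=\phi(0)\le4\Gamma$, we obtain $|w(e)-w(e')|\le C\epsilon\Gamma$ for $e,e'\in V$. Together with \eqref{eq:phi} this yields $|u(e)-u(e')|\le C\epsilon\Gamma$, which proves \eqref{eq:sharp} and the theorem. \qed

\begin{obs}
Theorem~\ref{thm:sharp} gives walks that satisfy (T) but not Kalikow's condition in every dimension $d\ge2$, including $d=2$. Let $g_B$ be the Green's function of the walk killed on leaving $B$. Kalikow's condition in direction $\ell$ requires $\E(g_B(0,y,\omega)\,\vec d(y)\cdot\ell)/\E(g_B(0,y,\omega))$ to be bounded below by a positive constant, over all connected $B\subsetneq\Z^d$ containing $0$ and all $y\in B$.

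Take i.i.d.\ fair signs $(\zeta_x)_{x\in\Z^d}$, a small $a>0$ and $\lambda=a^{5/2}$, and set
\[
\omega(x,e):=\frac1{2d}+\Big(a\zeta_x+\frac\lambda2\Big)e\cdot e_1 .
\]
Both $\epsilon$ and $\sigma$ are of order $a$, so (T) holds. For $B=\{0,e\}$ with $e=\pm e_1$ we have $g_B(0,0,\omega)=(1-\omega(0,e)\omega(e,-e))^{-1}$. Thus $\E(g_B(0,0,\omega)\zeta_0)$ is of exact order $a$ and has the sign of $e\cdot e_1$. Since $\vec d(0)=(2a\zeta_0+\lambda)e_1$ and $\lambda=o(a^2)$, the two vectors $\E(g_B(0,0,\omega)\,\vec d(0))$ point in opposite directions. Hence Kalikow's condition fails for every $\ell$.
\end{obs}

\begin{thebibliography}{99}

\bibitem{BHLLMY} Bauer, F., Horn, P., Lin, Y., Lippner, G., Mangoubi, D., Yau, S.-T.: Li--Yau inequality on graphs. J. Differential Geom. 99, 359--405 (2015)

\bibitem{BDR14} Berger, N., Drewitz, A., Ram\'\i rez, A.F.: Effective polynomial ballisticity conditions for random walk in random environment. Comm. Pure Appl. Math. 67, 1947--1973 (2014)

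\bibitem{BSZ03} Bolthausen, E., Sznitman, A.-S., Zeitouni, O.: Cut points and diffusive random walks in random environment. Ann. Inst. H. Poincar\'e Probab. Statist. 39, 527--555 (2003)

\bibitem{CY75} Cheng, S.Y., Yau, S.-T.: Differential equations on Riemannian manifolds and their geometric applications. Comm. Pure Appl. Math. 28, 333--354 (1975)

\bibitem{FR20} Fukushima, R., Ram\'\i rez, A.F.: New high-dimensional examples of ballistic random walks in random environment. RIMS K\^oky\^uroku Bessatsu B79, 109--122 (2020)

\bibitem{GR20} Guerra, E., Ram\'\i rez, A.F.: A proof of Sznitman's conjecture about ballistic RWRE. Comm. Pure Appl. Math. 73 (2020). arXiv:1809.02011

\bibitem{K81} Kalikow, S.: Generalized random walk in a random environment. Ann. Probab. 9, 753--768 (1981)

\bibitem{LRSS} Laurent, C., Ram\'\i rez, A.F., Sabot, C., Saglietti, S.: Velocity estimates for symmetric random walks at low ballistic disorder. arXiv:1701.06308

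\bibitem{LY86} Li, P., Yau, S.-T.: On the parabolic kernel of the Schr\"odinger operator. Acta Math. 156, 153--201 (1986)

\bibitem{RS19} Ram\'\i rez, A.F., Saglietti, S.: New examples of ballistic RWRE in the low disorder regime. Electron. J. Probab. 24, no. 127, 1--20 (2019). Statements are numbered as in arXiv:1808.01523

\bibitem{Sa04} Sabot, C.: Ballistic random walks in random environment at low disorder. Ann. Probab. 32, 2996--3023 (2004)

\bibitem{Sz01} Sznitman, A.-S.: On a class of transient random walks in random environment. Ann. Probab. 29, 724--765 (2001)

\bibitem{Sz02} Sznitman, A.-S.: An effective criterion for ballistic behavior of random walks in random environment. Probab. Theory Related Fields 122, 509--544 (2002)

\bibitem{Sz03} Sznitman, A.-S.: On new examples of ballistic random walks in random environment. Ann. Probab. 31, 285--322 (2003)

\bibitem{SZ99} Sznitman, A.-S., Zerner, M.: A law of large numbers for random walks in random environment. Ann. Probab. 27, 1851--1869 (1999)

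\end{thebibliography}

\end{document}
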